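\documentclass[twocolumn,aps,prl,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bI}{{\bf I}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Solvable cascade of self-stretching velocity gradients in turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multi-scale model for the velocity gradient tensor is introduced and solved. Eddies follow the Restricted Euler dynamics at constant energy, so that self-stretching drives them to smaller scales. After a lifetime $\tau$, the only parameter, they share their energy with the surrounding fluid. We prove that the gradient is bounded on every trajectory at any Reynolds number, that dissipation is independent of viscosity, and that inertial-range and gradient moments scale anomalously. All exponents follow from one integral over Restricted Euler orbits. For short lifetimes they obey $\zeta_p(\zeta_p+7)=8p/3$, with no adjustable constant. This is the formula proposed by Eling and Oz, with their fitted coefficient replaced by $1/8$, the inverse of the number of components of the gradient. Derivative skewness and flatness then grow as $Re_\lambda^{0.119}$ and $Re_\lambda^{0.296}$. We also derive the negative sign of the skewness, the asymmetry of the $R$--$Q$ distribution and the alignment of vorticity with the intermediate strain eigenvector.
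\end{abstract}

\maketitle

Velocity gradients in three-dimensional turbulence are strongly intermittent. Their normalized moments grow as powers of the Reynolds number, and the moments of velocity increments scale with exponents $\zeta_p$ that depart from the dimensional value $p/3$ \cite{frisch}. The gradient tensor $\bA$ also has a robust geometry. Write $\bS$ and $\bW$ for its symmetric and antisymmetric parts, and let $Q=-\Tr\bA^2/2$ and $R=-\Tr\bA^3/3$. Experiments and simulations show that (i) the vorticity $\omega$ tends to align with the intermediate eigenvector of $\bS$; (ii) the intermediate eigenvalue $s_2$ is mostly positive and longitudinal gradients are negatively skewed; (iii) the joint density of $R$ and $Q$ has a teardrop shape, with a tail along the branch $R>0$ of the curve $\Delta\equiv Q^3+27R^2/4=0$ \cite{review}.

Vieillefosse \cite{vieille} and Cantwell \cite{cantwell} traced this geometry to the Restricted Euler (RE) equation,
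\be
\label{eq:re}
\frac{d\bA}{dt}=\bB(\bA)\equiv-\bA^2+\frac13\Tr(\bA^2)\,\bI ,
\ee
whose generic solutions diverge in finite time. Closures for the pressure and viscous terms give stationary statistics at moderate Reynolds numbers \cite{pumir,cm,wm}. To reach high Reynolds numbers, Biferale, Chevillard, Meneveau and Toschi \cite{bcmt} placed a copy of (\ref{eq:re}) on each shell of a cascade model. Their simulations showed stationarity, the features (i)--(iii) and a realistic flatness. That regularization does not hold for all data, however. The coupling of \cite{bcmt} vanishes if only the forced shell and one shell $n\ge3$ are excited. Then $\bA_n=\lambda\,{\rm diag}(1,1,-2)$ obeys $\dot\lambda=\alpha\lambda^2-(1-\alpha)\nu k_n^2\lambda$, where $\alpha>0$ weights the RE term, and large $\lambda$ blows up.

Later gradient models reach arbitrary Reynolds numbers either by imposing multifractal statistics with a prescribed intermittency coefficient \cite{pereira}, or by nesting copies of a stochastic closure \cite{jm,luo}. The nested models do generate anomalous exponents, but their values have to be found numerically, and the levels exchange no energy. There are also solvable or perturbative scalar cascades \cite{mailybaev}, and conservative jump models \cite{zirilli}, which carry no tensor geometry. On the phenomenological side, Eling and Oz \cite{eo} proposed the relation
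\be
\label{eq:kpz}
\zeta_p-p/3=\gamma^2\zeta_p(1-\zeta_p),
\ee
by analogy with random geometry. They fitted $\gamma^2\simeq0.16$ and left its calculation open.

In this paper we propose a cascade that keeps the RE term exactly, conserves energy, includes viscosity and can be solved. To our knowledge it is the first gradient model for which regularity, the dissipation law, the geometry and the anomalous exponents are all derived analytically. For short eddy lifetimes it yields (\ref{eq:kpz}) with $\gamma^2=1/8$. All numbers below are values of closed formulas or published data.

To define the model, let $|\bA|^2=\Tr(\bA\bA^T)$ and call $\bb=\bA/|\bA|$ the shape of the gradient \cite{gs}. Shapes form the unit sphere of the eight-dimensional space of traceless matrices. We denote by $\sigma$ the uniform probability on this sphere. Under (\ref{eq:re}), $\ln|\bA|$ grows at the rate $P|\bA|$, where
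\be
P(\bb)=-\Tr(\bb^2\bb^T),\qquad |P|\le1 .
\ee
An eddy is a portion of fluid of volume $w$ that carries a band-passed gradient $\bA$ at wavenumber $k$. As in \cite{bcmt}, its velocity is $u=|\bA|/k$, so its energy is $wu^2/2$. At fixed $k$ the RE term would create energy. We therefore let $k$ grow at the same rate as $|\bA|$, with $w$ constant:
\be
\label{eq:model}
\frac{d\bA}{dt}=\bB(\bA)-\nu k^2\bA,\qquad
\frac{dk}{dt}=P(\bb)\,|\bA|\,k .
\ee
Then $du/dt=-\nu k^2u$, and self-stretching only moves energy between scales. The link between $-\Tr(\bA^2\bA^T)$ and the energy flux, and the coupling of $\bA$ to an evolving size, go back to the tetrad model \cite{pumir}.

Each eddy has its own clock $s=\int|\bA|\,dt$. Whenever $s$ has advanced by $\tau$, the eddy breaks up and shares its energy with more fluid, at unchanged wavenumber:
\be
\label{eq:break}
w\to e^{2a}w,\qquad u\to e^{-a}u .
\ee
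At the same time its shape is redrawn from $\sigma$, independently of the past. The new volume may equally be divided among several daughters, since this changes no average. The bookkeeping of volumes is that of the $\beta$ models \cite{beta}. The constant $a>0$ is not free. It is fixed below by requiring that the eddies of each octave fill space.

The forcing injects eddies with $k=u=1$ and shapes drawn from $\sigma$, at a rate $J$ of volume per unit time and unit volume. The power input is $\varepsilon=J/2$, and $Re=1/\nu$. The stationary average of a quantity $g$ is
\be
\label{eq:avg}
\la g\ra=J\,\E\int_0^\infty w(t)\,g(\bA(t),k(t))\,dt,
\ee
where $w(0)=1$ and $\E$ averages over the shapes drawn. If the forcing is switched on in a fluid at rest, the average at time $t$ is the same integral cut off at $t$. It tends to (\ref{eq:avg}) whenever that converges absolutely. Note that (\ref{eq:avg}) adds up the contributions of all bands, and that correlations between bands are not modeled.

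The first question is whether the singularity survives. From (\ref{eq:model}),
\be
\frac{d}{dt}\Big(k+\frac u\nu\Big)=(P-1)\,k^2u\le0,
\ee
and break-ups also lower $k+u/\nu$. Since $|\bA|=ku$, any eddy that starts from $(k_0,u_0)$ satisfies
\be
\label{eq:bound}
|\bA(t)|\le\frac\nu4\Big(k_0+\frac{u_0}{\nu}\Big)^2\quad\mbox{for all }t\ge0 .
\ee
The logarithmic derivatives of $k$ and $u$ are then bounded, and break-ups cannot accumulate. Thus, for every $\nu>0$, \emph{every} trajectory is global and bounded, whatever shapes are drawn.

We next solve for the statistics. Between break-ups the shape obeys the closed equation $d\bb/ds={\bf V}\equiv\bB(\bb)-P\bb$. Let $\Phi_s$ be its flow. For an eddy of age $s$ born with shape $\bb_0$, put
\be
x(s)=\int_0^sP(\Phi_r\bb_0)\,dr,\qquad \xi=x(\tau).
\ee
The matrix $e^{x}\bb$ traces an RE orbit, and $e^\xi$ is the factor by which $k$ grows in one life. Everything will follow from the function
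\be
K(\theta)=\ln\E\,e^{\theta\xi}.
\ee

The divergence of $\bB$ is a rotation-invariant linear function of a traceless matrix, so it vanishes. In polar coordinates in eight dimensions, with $\bB$ homogeneous of degree two, this reads ${\rm div}\,{\bf V}=-9P$. Hence $\Phi_s$ has Jacobian $e^{-9x(s)}$. Moreover ${\bf V}$ is even in $\bb$ and $P$ is odd. The map $\bb_0\mapsto-\Phi_\tau\bb_0$ is therefore an involution that changes $\xi$ into $-\xi$. Using it as a change of variables gives
\be
\label{eq:sym}
K(\theta)=K(-9-\theta),
\ee
a fluctuation relation of the type found by Evans and Searles \cite{es}.

The shapes $\pm{\rm diag}(1,1,-2)/\sqrt6$ are fixed points with $\xi=\pm\tau/\sqrt6$. So $\xi$ is a non-constant continuous function on a connected sphere, and its law is not supported on a lattice. It follows that $K$ is strictly convex and, by (\ref{eq:sym}), increases to infinity on $\theta>-9/2$. In particular $K(-1)<K(0)=0$ and $\E\xi=K'(0)>0$. The cascade is thus direct for every $\tau$, although $P$ has zero mean at birth. We set
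\be
\label{eq:a}
a=-K(-1)/3 ,
\ee
and check below that this is the space-filling value.

Now follow an eddy through successive lives. Let $n=\lfloor s/\tau\rfloor$, $X=\ln k$, $Y=X+an$ and $I(s)=\int_0^se^{Y}ds'$. A subscript $n$ denotes the value at the start of life $n$. Then $X_n$ and $Y_n$ are random walks with steps $\xi$ and $\xi+a$. Between break-ups $du/ds=-\nu k$, so that
\be
u=e^{-an}(1-\nu I),\qquad w=e^{2an}.
\ee
Since $\E\xi>0$, $I$ grows without bound almost surely, and $\nu I=1$ corresponds to $t=\infty$. With $dt=ds/(ku)$, Eq.~(\ref{eq:avg}) becomes
\begin{multline}
\label{eq:master}
\la u^p g(k)\phi(\bb)\ra=J\,\E\int_0^\infty e^{-(p-3)an-X}\\
\times(1-\nu I)_+^{p-1}\,g(e^X)\,\phi(\bb)\,ds .
\end{multline}
Here $(\cdot)_+$ is the positive part, $\phi$ is any bounded function and $p>1$. At $\nu=0$ the formula holds for all $p$. Taking $p=2$ and $g=k^2$,
\be
\label{eq:diss}
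\nu\la|\bA|^2\ra=J\nu\,\E\int(1-\nu I)_+\,dI=\varepsilon
\ee
at every Reynolds number. As $\nu\to0$, the energy $\la u^2\ra$ increases to a geometric series of ratio $e^{a+K(-1)}=e^{-2a}<1$. Dissipation therefore stays finite at finite energy.

The remaining sums are evaluated with the renewal theorem \cite{feller}. Let $Z_n$ be a random walk with bounded non-lattice steps of mean $\mu>0$. The mean number of its visits to a unit interval is bounded uniformly in the interval. For directly Riemann integrable $f$,
\be
\label{eq:renewal}
\sum_{n\ge0}\E f(Z_n-v)\to\frac1\mu\int f\qquad(v\to\infty).
\ee

In the inertial range we set $\nu=0$. For $p>1$ this is also the limit $\nu\to0$ of (\ref{eq:master}), by dominated convergence. The analogues of the structure functions are the octave moments $S_p[\phi]=\la u^p\phi\,1_{\{\kappa\le k<2\kappa\}}\ra$. We claim that, for every $p\ge0$ and $\kappa\to\infty$,
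\be
\label{eq:Sp}
\kappa^{\zeta_p}S_p[\phi]\to C_p\int_0^\tau\E\big[e^{(\zeta_p-1)x(s)}\phi(\Phi_s\bb_0)\big]ds ,
\ee
where $C_p>0$ and $\zeta_p$ is the unique root larger than $-7/2$ of
\be
\label{eq:zeta}
K(\zeta_p-1)=(p-3)\,a .
\ee
To see this, put $\theta=\zeta_p-1$. Let $\tE$ be the average in which each birth shape has the extra weight $e^{\theta\xi-K(\theta)}$. Cutting (\ref{eq:master}) into lives and using (\ref{eq:zeta}) gives $S_p[\phi]=J\kappa^{-\zeta_p}\sum_n\tE f(X_n-\ln\kappa)$, with
\[
f(v)=e^{-\zeta_pv}\,\E\int_0^\tau e^{-x}\phi\,1_{\{0\le v+x<\ln2\}}\,ds .
\]
This function has compact support and bounded variation, and the reweighted walk has mean step $K'(\theta)>0$. Then (\ref{eq:renewal}) gives (\ref{eq:Sp}), with $C_p=J\int_0^{\ln2}e^{-\zeta_pv}dv/K'(\theta)$.

By (\ref{eq:zeta}), $\zeta_0=0$ precisely when $a$ has the value (\ref{eq:a}). The volume per octave then tends to a constant, which we make equal to one by the choice of $J$. Also $\zeta_3=1$, and $\zeta_p$ is increasing and strictly concave. Scaling is therefore anomalous for every $\tau$. The value $\zeta_3=1$ reflects an exact flux law. Since $dX/ds=P$ and $X$ runs from $0$ to $\infty$, Eq.~(\ref{eq:master}) gives, for all $\kappa\ge1$,
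\be
-\la k^{-2}\Tr(\bA^2\bA^T)\,1_{\{\kappa\le k<2\kappa\}}\ra=2\varepsilon\ln2 .
\ee

The exponents become explicit for short lifetimes. The variable $\xi=\tau P+O(\tau^2)$ is analytic in $\tau$, and it is unchanged under $(\tau,\bb_0)\to(-\tau,-\bb_0)$. So $K$ is even in $\tau$. Its coefficient of $\tau^m$ is a polynomial in $\theta$ of degree at most $m$, whose $\theta^m$ term is $c_m\theta^m/m!$, with $c_m$ the $m$th cumulant of $P$ under $\sigma$. By (\ref{eq:sym}) and $K(0)=0$, each coefficient is a polynomial in $\eta=\theta(\theta+9)$ without constant term. Thus
\be
\label{eq:Kexp}
K=\Big(\frac{c_2\tau^2}{2}+c'\tau^4\Big)\eta+\frac{c_4\tau^4}{24}\eta^2+O(\tau^6)
\ee
for some constant $c'$. In (\ref{eq:zeta}), written as $p/3=1-K(\zeta_p-1)/K(-1)$, the prefactor cancels. We obtain $\zeta_p(\zeta_p+7)=8p/3$, that is,
\be
\label{eq:main}
\lim_{\tau\to0}\zeta_p=\frac12\left(\sqrt{49+\frac{32p}{3}}-7\right).
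\ee
This is (\ref{eq:kpz}) with $\gamma^2=1/8$. Intermittency persists in the limit because the drift and the variance of $\ln k$ vanish together, in a ratio fixed by (\ref{eq:sym}).

For the first correction we need some averages over $\sigma$. Take a traceless matrix with eight independent standard normal components, so that $|\bS|^2$ and $|\bW|^2$ are $\chi^2$ variables with five and three degrees of freedom. The $\sigma$-average of a homogeneous function of degree $m=4,6,8,12$ is its Gaussian average divided by $80$, $960$, $13440$, $3870720$, respectively. We have $P=T-C$ and $R=-(C+3T)/3$, where
\[
C=\Tr\bS^3,\qquad T=\tfrac14\,\omega\cdot\bS\omega=\tfrac12|\bW|^2\,\hat\omega\cdot\bS\hat\omega ,
\]
and the unit vector $\hat\omega$ is uniformly distributed. The first four moments of $\hat\omega\cdot\bS\hat\omega$ at fixed $\bS$ are $0$, $2|\bS|^2/15$, $8C/105$ and $4|\bS|^4/105$. Further,
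\be
\label{eq:psi}
s_2=\sqrt{2/3}\,|\bS|\sin\psi,\qquad C=-|\bS|^3\sin3\psi/\sqrt6,
\ee
where $\psi$ has density $\frac32\cos3\psi$ on $|\psi|\le\pi/6$. The Gaussian averages of $C^2$, $T^2$ and $CT$ are then $35/2$, $5/2$ and $0$. That of $P^4$ is $15015/4+1155/2-70+315/4=4340$. Hence $c_2=1/48$ and $c_4=-5/27648$, and (\ref{eq:Kexp}) gives, with $\zeta=\zeta_p$,
\be
\label{eq:corr}
\frac p3=\frac{\zeta(\zeta+7)}{8}\Big[1-\frac{5\tau^2(\zeta-1)(\zeta+8)}{6912}\Big]+O(\tau^4).
\ee
At $p=6$ the bracket differs from one by only $0.006\,\tau^2$.

For $p=2,4,6,8$, Eq.~(\ref{eq:main}) gives $0.693$, $1.287$, $1.815$, $2.295$. The values measured in \cite{benzi} are about $0.70$, $1.28$, $1.78$, $2.23$. The model thus accounts for most of the anomaly, but underestimates it. The gap is larger against the simulations of \cite{iyer}, which give $\zeta_2=0.72$ and $\zeta_{12}=2.7$, where (\ref{eq:main}) gives $\zeta_{12}=3.15$.

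We turn to the geometry. Let $\pi_p$ be the distribution of shapes defined by the right side of (\ref{eq:Sp}), normalized to one. Thus $\pi_0$ weights eddies by volume and $\pi_3$ weights them by $wu^3$. Along RE orbits \cite{cantwell},
\be
\label{eq:inv}
\dot Q=-3R,\qquad \dot R=\tfrac23Q^2,\qquad \ddot\bA=-\tfrac23Q\bA .
\ee
So $\Delta$ is conserved. Since $\dot\omega=\bS\omega$ and $\ddot\omega$ is parallel to $\omega$, the vector $\omega\times\bS\omega$ is conserved as well. Let $D$ be either $|\Delta|$ or $|\omega\times\bS\omega|^2$. Both have degree six, so $D(\Phi_s\bb_0)=e^{-6x(s)}D(\bb_0)$. We have shown that $\E x(s)>0$ for all $s>0$. Therefore, for every $\tau$,
\be
\label{eq:logD}
\int\ln D\,d\pi_3-\int\ln D\,d\sigma=-\frac6\tau\int_0^\tau\E x(s)\,ds<0 .
\ee
The mean stretching thus fixes exactly how much the shapes concentrate near the Vieillefosse curve, and near states in which $\omega$ is a strain eigenvector.

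Finer statements can be made for long and for short lifetimes. For long ones, we show that (i)--(iii) hold with probability tending to one, both in the inertial range and where the energy is dissipated. Fix $\delta>0$ and let $\vartheta$ be the angle between $\omega$ and the intermediate eigenvector. Let $\phi_\delta(\bb)=0$ if
\[
\cos^2\vartheta>1-\delta,\quad s_2>0,\quad R>0,\quad|\Delta|<\delta,
\]
and $\phi_\delta(\bb)=1$ otherwise. Then, as $\tau\to\infty$,
\be
\label{eq:long}
\int\phi_\delta\,d\pi_3\to0,\qquad
\limsup_{Re\to\infty}\frac{\la|\bA|^2\phi_\delta\ra}{\la|\bA|^2\ra}\to0 .
\ee

We first recall the asymptotics of RE orbits \cite{vieille,cantwell}. If $\Delta\ne0$, the eigenvalues stay distinct and the spectral projectors are constant, because $\bB$ is a polynomial in $\bA$. If the increasing function $R$ were bounded, the orbit would be bounded and (\ref{eq:inv}) would force $Q\to0$ and $R\to0$, contradicting $\Delta\neq0$. So $R\to\infty$, and the eigenvalues approach the ratios $1:1:-2$. Hence $\Phi_s\bb_0$ tends to the shape of $\bI-3ef^T$. Here $ef^T$, with $e\cdot f=1$, is the spectral projector of the lowest real eigenvalue of $\bb_0$.

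For almost every $\bb_0$ we have $|e||f|>1$. The limit matrix has $R=2$ and $\Delta=0$. Its strain eigenvalues are $1$ and $-\frac12\pm\frac32|e||f|$, so the intermediate one is $1$. Its vorticity is parallel to the corresponding eigenvector $e\times f$. Therefore $\int_0^\tau\E\phi_\delta(\Phi_s\bb_0)ds=o(\tau)$, which is the first part of (\ref{eq:long}). Also $\xi/\tau\to|\bI-3ef^T|^{-1}$. This limit is positive, so $\mu=\E\xi+a$ is at least of order $\tau$. It is arbitrarily small on open sets of birth shapes, so $K(-1)=o(\tau)$ and $a=o(\tau)$.

For the second part, write $\la|\bA|^2\phi_\delta\ra=J\E\int\phi_\delta\,e^Y(1-\nu I)_+ds$ and take $\tau>1$. At ages larger than one, $I\ge e^{Y-1}$, so the integrand vanishes unless $Y\le\ln Re+1$. The ages smaller than one of life $n$ contribute at most $\min(Re,e^{Y_n+1})$. For $n\geq1$ they contribute nothing unless $Y_n\le\ln Re+a+1$, because $I_n\ge e^{Y_n-a-1}$. Apply (\ref{eq:renewal}) to both terms, noting that $Y_n$ is independent of the shape drawn for life $n$. With (\ref{eq:diss}), the upper limit in (\ref{eq:long}) is at most
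\[
\frac2\mu\Big[a+3+\exp(1)\int_0^\tau\E\phi_\delta(\Phi_s\bb_0)\,ds\Big],
\]
which tends to zero.

For short lifetimes it is convenient to average over the present shape $\bb=\Phi_s\bb_0$ instead of $\bb_0$. This brings in the Jacobian $e^{9x}$, where
\be
\label{eq:back}
x=sP-\tfrac12s^2P'+O(s^3)
\ee
and $P$ and $P'={\bf V}\cdot\nabla P$ are evaluated at $\bb$. With $c=\zeta_p+8$, the density of $\pi_p$ with respect to $\sigma$ is thus proportional to
\be
\label{eq:dens}
1+\frac{c\tau}{2}P+\frac{\tau^2}{6}\big(c^2P^2-cP'\big)+O(\tau^3).
\ee
Let $\chi=\cos^2\vartheta-1/3$. By (\ref{eq:inv}), $P'=|\bB|^2-\frac23Q-3P^2$, and $|\bB|^2$ depends on $\hat\omega$ only through the term $2|\bW|^2|\bS\hat\omega|^2$. Put $q=s_2^2-|\bS|^2/3$. The averages over $\hat\omega$ of $\chi$ times $\hat\omega\cdot\bS\hat\omega$, $|\bS\hat\omega|^2$ and $(\hat\omega\cdot\bS\hat\omega)^2$ are $2s_2/15$, $2q/15$ and $8q/105$. By (\ref{eq:psi}), the averages over $\psi$ of $q$ and $s_2C$ are $-3|\bS|^2/10$ and $-3|\bS|^4/70$. Hence $\int\chi|\bB|^2d\sigma=-3/200$ and $\int\chi P^2d\sigma=1/5600$, while $\chi P$ is odd. This gives
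\be
\label{eq:align}
\int\cos^2\vartheta\,d\pi_p=\frac13+\frac{c(c+87)}{33600}\,\tau^2+O(\tau^3).
\ee
Alignment with the intermediate eigenvector is therefore enhanced for short lifetimes too. In this regime it is weaker than alignment with the most extensional direction, which appears at first order in (\ref{eq:dens}). The same onset is found in weakly nonlinear flows \cite{cw}.

Finally, we consider the gradient moments $G_p[\phi]=\la|\bA|^p\phi(\bb)\ra$ for $p\ge2$. Cutting (\ref{eq:master}) into lives,
\begin{multline}
\label{eq:G}
G_p[\phi]=J\sum_n\E\big[e^{(p-1)X_n-(p-3)an}\\
\times(1-\nu I_n)_+^{p-1}F(z_n)\big].
\end{multline}
Here $z_n=\nu e^{Y_n}/(1-\nu I_n)$, and
\[
F(z)=\E\int_0^\tau\phi(\Phi_s\bb_0)\,e^{(p-1)x}\,h(y)\,ds ,
\]
with $y=\int_0^se^{x}dr$ and $h(y)=(1-zy)_+^{p-1}$.

Suppose that $\int\phi\,d\sigma=0$ and $\int P\phi\,d\sigma>0$. We show that, for small enough $\tau$, $F(z)>0$ for all $z\ge0$. Then $G_p[\phi]>0$ at \emph{every} Reynolds number. Averaging over the present shape, $F$ is the $\sigma$-average of $\phi$ times $\int_0^\tau e^{(p+8)x}h(y)ds$. At fixed $\bb$, $y=s+s^2P/2+O(s^3)$. With $y$ as the variable, and $M=\int_0^\tau yh(y)dy$, this integral is
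\begin{multline*}
\int_0^{y(\tau)}\big[1+(p+7)yP+O(y^2)\big]h(y)\,dy\\
=\int_0^\tau h\,dy+P\Big[(p+7)M+\frac{\tau^2}{2}h(\tau)\Big]+O(\tau M).
\end{multline*}
The error is uniform in $z$. Indeed, if $z\tau\ge2$, then $h$ vanishes between $\tau$ and $y(\tau)$. If $z\tau<2$, then $h$ has Lipschitz constant $O(1/\tau)$, so the end-point error is $O(\tau^3)$, while $M$ is at least of order $\tau^2$. The first term averages to zero against $\phi$, and the second dominates the error. This proves the claim.

The odd functions $\phi=-C$, $T$, $-QR$ and ${\rm sgn}\,s_2$ give $\int P\phi\,d\sigma=7/384$, $1/384$, $1/576$ and $\int|C|d\sigma$, all positive. By isotropy, $\la A_{11}^3\ra=\frac{8}{105}\la\Tr\bS^3\ra$. For short lifetimes and all Reynolds numbers, the skewness is therefore negative and the mean vortex stretching is positive. The quadrants $QR<0$ of the teardrop are favored, and so is $s_2>0$.

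It remains to find the growth with Reynolds number, for arbitrary $\tau$. Let $\theta\ge0$ be the unique root of $K(\theta)+a\theta=(2p-4)a$, and put $\rho_p=p-1-\theta$. We claim that
\be
\label{eq:rho}
G_p[\phi]\asymp Re^{\rho_p}\qquad(Re\to\infty),
\ee
where $\asymp$ means that the ratio lies between two positive constants. This holds whenever $F\ge0$ and $F(0)>0$. It covers every $\phi\ge0$ of positive mean and, for small $\tau$, the signed functions above. Strict convexity gives $K(\theta)>3a\theta$ for $\theta>0$. So $\rho_2=1$, and $\rho_p>p/2$ for $p>2$.

To prove (\ref{eq:rho}), reweight the birth shapes with this $\theta$. The sum in (\ref{eq:G}) becomes
\[
\sum_n\tE\big[e^{\rho_pY_n}(1-\nu I_n)_+^{p-1}F(z_n)\big],
\]
and $Y_n$ has positive drift. By the bound on visits to unit intervals, for any $\beta>0$,
\be
\label{eq:visits}
\sum_n\tE\big[e^{\beta Y_n}1_{\{Y_n\le v\}}\big]\le{\rm const}\cdot e^{\beta v}.
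\ee
The function $F$ is bounded, and $I_n\ge{\rm const}\cdot e^{Y_n}$ for $n\ge1$. Only terms with $Y_n\le\ln Re+{\rm const}$ contribute, and (\ref{eq:visits}) gives the upper bound.

For the lower bound, let $N$ be the first $n$ with $Y_n>\ln Re-L$. Since $I_N\le{\rm const}\sum_{n<N}e^{Y_n}$, Eq.~(\ref{eq:visits}) gives $\tE[\nu I_N]\le{\rm const}\cdot e^{-L}$. For a large fixed $L$, we then have $\nu I_N\le1/2$ with probability at least $1/2$. On this event $z_N\le2e^{\tau+a-L}$, so that $F(z_N)\ge F(0)/2$ by continuity. The single term $n=N$ is thus at least ${\rm const}\cdot Re^{\rho_p}$, and all other terms are nonnegative.

With $r=p+\rho_p$, the definition of $\rho_p$ reads $r+\zeta_r=2p$. This is the relation that Nelkin \cite{nelkin} obtained by assuming a fluctuating viscous cutoff. Here it follows from the dynamics. Using (\ref{eq:main}),
\be
\lim_{\tau\to0}\rho_p=p-\frac{\sqrt{841+192p}-29}{6}.
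\ee
The energy stays finite and $\la A_{11}^2\ra\asymp Re$, so $Re_\lambda\asymp Re^{1/2}$. The flatness grows as $Re_\lambda^{2\rho_4-4}$ and, for small $\tau$, the skewness as $-Re_\lambda^{2\rho_3-3}$. As $\tau\to0$ these two exponents tend to $0.296$ and $0.119$. The values fitted to direct simulations are about $0.34$ and $0.11$ \cite{ishihara}.

In conclusion, letting self-stretching act at constant energy turns the Vieillefosse singularity into a cascade that can be solved. The model has (i) bounded gradients on every trajectory; (ii) exact dissipation and flux laws; (iii) the observed geometric trends, with exact signs for short lifetimes and with probability tending to one for long ones; and (iv) anomalous inertial and dissipative exponents for every lifetime, with a parameter-free limit close to the measured low-order values.

That limit does not rest on the RE approximation for the pressure. Its derivation used only that $\bB$ is quadratic and isotropic, that $P$ does not vanish identically, and that $\bA$ has eight components. It holds for any such closure and any isotropic quadratic energy, with $P$ and $\sigma$ defined by the corresponding norm. This freedom can repair a defect of (\ref{eq:model}), which violates the homogeneity constraints $\la Q\ra=\la R\ra=0$. Take the norm $5|\bS|^2+3|\bW|^2$ of a Gaussian velocity field, and the Gaussian pressure closure \cite{wm}, which multiplies the $\bS^2$ and $\bW^2$ terms by $5/7$ and $3/5$. Then $P=3T-25C/7$, and the Gaussian averages of $C^2$ and $T^2$ are $7/50$ and $1/18$. Both $Q$ and $PR$ now have zero mean under $\sigma$. By (\ref{eq:dens}), both constraints hold in the inertial range through first order in $\tau$, the order at which skewness appears.

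Several questions remain open. The break-up rule is a hypothesis and has not been derived from the Navier--Stokes equations. Unlike the coupling of \cite{bcmt}, it is random, and the value $1/8$ depends on its leaving $k$ unchanged. In $d$ dimensions the same argument gives $\gamma^2=1/(d^2-1)$, whereas the low-Reynolds-number data fitted in \cite{eo} suggest a larger value for $d=4$ than for $d=3$. A quantitative comparison of the geometry with data calls for intermediate lifetimes, where (\ref{eq:Sp}) and (\ref{eq:zeta}) remain exact but have to be evaluated by quadrature. It would also be useful to know whether memory between successive lives supplies the intermittency that is missing at high orders.

\end{document}
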